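\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BMO}{\ensuremath{\mathrm{BMO}}}
\newcommand{\AK}{\ensuremath{\mathrm{AK}}}
\newcommand{\Np}{\ensuremath{\mathrm N^+}}
\newcommand{\Lp}[1]{\mathrm L_{#1}}
\newcommand{\Hp}[1]{\mathrm H_{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Hardy-type spaces and level sets of BMO functions]{Real interpolation of Hardy-type spaces and level sets of BMO functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be quasi-Banach lattices of measurable functions on $\T\times\Omega$ that are $r$-convex for some $r>0$, have the Fatou property and contain enough outer functions. Rutsky proved that the $K$-closedness of the Hardy-type couple $(X_A,Y_A)$, the stability of its real interpolation and the weak-type $\BMO$-regularity of $(X,Y)$ are equivalent if $\Omega$ is discrete and certain products $X^{1-\theta}Y^\theta$ are Banach. We remove both restrictions. We also show that one inclusion $[(X,Y)_{\theta,q}]_A\subset(X_A,Y_A)_{\theta,\infty}$ implies all these properties, which answers a question of Rutsky. They hold exactly when the $K$-functional of every function is realized, up to a constant, by the level sets of a weight with logarithm in $\BMO$. Examples show that neither $r$-convexity nor the Fatou property can be omitted.
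\end{abstract}

\maketitle

\section{Introduction}

A lattice $X$ of measurable functions on the circle $\T$, or on $\T\times\Omega$, has a Hardy-type subspace $X_A$ formed by the functions that are analytic in the first variable. This paper is about when the real interpolation of a couple $(X_A,Y_A)$ is inherited from $(X,Y)$. The survey \cite{Kis} describes the subject and its applications. We begin informally and give the definitions in Section~\ref{s:main}.

The model case is a couple of weighted spaces $X=u\Lp p$, $Y=v\Lp p$. A nearly optimal decomposition for the $K$-functional $K(t,h;X,Y)$ is obtained by cutting $h$ along the set $\{v/u\le t\}$. For analytic $h$ one wants an equally good decomposition into analytic parts. If it always exists, $(X_A,Y_A)$ is called $K$-closed in $(X,Y)$. For the weighted couple this happens precisely when $\log(v/u)\in\BMO$, and the same condition governs the formula
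\begin{equation}\label{e:stab}
(X_A,Y_A)_{\theta,q}=[(X,Y)_{\theta,q}]_A;
\end{equation}
see \cite{CMW,Kis}.

Kalton \cite{Kal95} extended the condition on the weights to general lattices. The resulting property, $\BMO$-regularity, characterizes the stability of complex interpolation under suitable assumptions. For the real method it is sufficient, but Rutsky \cite{R20} (see also \cite{R19}) discovered that it is not necessary. He introduced the weak-type $\BMO$-regularity and proved that it is equivalent both to $K$-closedness and to \eqref{e:stab}. His proof uses fixed point theorems, and it requires $\Omega$ to be discrete and some products $X^{1-\theta}Y^\theta$ to be Banach. He noted that it was unclear how to avoid these restrictions. He also asked whether the inclusion $[(X,Y)_{\theta,1}]_A\subset(X_A,Y_A)_{\theta,\infty}$ is enough for weak-type $\BMO$-regularity.

Part of the theory is known for general $\Omega$. Weak-type $\BMO$-regularity is sufficient for $K$-closedness \cite{R21}. Its relation to the $\BMO$-regularity of real interpolation spaces is developed further in \cite{R22}.\footnote{Our description of \cite{R21,R22} follows their abstracts. No result of these papers is used below.} In the direction of necessity, \cite[Section~4]{R20} treats $K$-closed couples of Banach lattices under additional convexity or order continuity conditions, and couples with a stronger property called bounded $\AK$-stability. To our knowledge, necessity in general and the question about the inclusion have remained open.

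We prove the full equivalence for every $\sigma$-finite $\Omega$ and all $r$-convex lattices, however small $r>0$ is, and we answer the question affirmatively. We also find that the model case describes the general situation exactly: $(X_A,Y_A)$ is $K$-closed if and only if every $h\in X+Y$ can be cut nearly optimally, for all $t$ at once, along the sets $\{w\le t\}$, where $w$ depends on $h$ and $\log w$ is bounded in $\BMO$.

One may hope to discard $r$-convexity as well, since most of these conditions make sense for all quasi-Banach lattices. We show that the theorem then becomes false. It also fails for Banach lattices without the Fatou property.

No fixed point theorem is used. We fix an average of Poisson kernels and take a function that is extremal for this density in the sense of the Lozanovski\u{\i} factorization. Such extremal functions are basic in Kalton's work \cite{Kal92,Kal95} on the complex method. Ours comes with an integer-valued function that records its interpolation level at each point. Stability forces this level function to have bounded oscillation on average with respect to the chosen kernels. We then replace level functions by probability distributions on $\Z$. This makes the problem convex, and a minimax theorem turns the averaged estimates into a uniform one.

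The results are stated in Section~\ref{s:main}, which ends with the counterexamples. Section~\ref{s:lev} introduces a real-variable property, the levelwise $\BMO$-regularity, and derives from it all the conditions of the main theorem. Level functions are constructed in Section~\ref{s:bal}, and their oscillation is estimated in Section~\ref{s:osc}. Section~\ref{s:mm} contains the minimax argument. The proof is assembled in Section~\ref{s:proof}.

\section{Statement of the main results}\label{s:main}

Let $(\Omega,\mu)$ be a $\sigma$-finite measure space, and let $\T$ carry the normalized Lebesgue measure. By a \emph{lattice} we mean a quasi-Banach space $X$ of measurable functions on $\T\times\Omega$ that contains a strictly positive function and in which $|f|\le|g|$, $g\in X$, implies $f\in X$ and $\|f\|_X\le\|g\|_X$. We put $\|f\|_X=\infty$ for $f\notin X$. The closed unit ball is denoted by $B_X$. The \emph{Fatou property} says that $B_X$ is closed under almost everywhere convergence.

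Products and powers of lattices are given by $\|h\|_{XY}=\inf_{h=fg}\|f\|_X\|g\|_Y$ and $\|f\|_{X^r}=\||f|^{1/r}\|_X^r$. A lattice $X$ is \emph{$r$-convex} if $X^r$ has an equivalent lattice norm. This property persists when $r$ decreases, so we always take $0<r\le1$. The order dual $V'$ of a Banach lattice $V$ has the norm $\sup_{f\in B_V}\int|fg|$.

The space $X_A$ consists of all $f\in X$ such that $f(\cdot,\omega)$ lies in the Smirnov class $\Np$ for almost all $\omega$. Such functions are identified with their analytic extensions, and $\Hp\infty=(\Lp\infty)_A$. A lattice has \emph{property $(*)$} if every nonzero $f\in X$ has a majorant $g\ge|f|$ with $\|g\|_X\le C\|f\|_X$ and $\log g(\cdot,\omega)\in\Lp1(\T)$ for almost all $\omega$. This is the usual nondegeneracy assumption of the theory. We write $\|\psi\|_{\BMO}$ for the essential supremum over $\omega$ of $\|\psi(\cdot,\omega)\|_{\BMO}$.

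For real interpolation we refer to \cite{BL}. When the couple $(X,Y)$ is clear, we write
\[
K(t,h)=\inf_{h=f+g}(\|f\|_X+t\|g\|_Y),\qquad J(t,h)=\|h\|_X+t\|h\|_Y .
\]
A lattice $E$ is \emph{of type $\mathcal C_\alpha(X,Y)$}, $0\le\alpha\le1$, if $K(t,h)\le Ct^\alpha\|h\|_E$ for $h\in E$ and $\|h\|_E\le C\|h\|_X^{1-\alpha}\|h\|_Y^\alpha$ for $h\in X\cap Y$. The lattices $X$, $Y$ and $(X,Y)_{\theta,q}$ are of types $\mathcal C_0$, $\mathcal C_1$ and $\mathcal C_\theta$. Inclusions between spaces are understood to be continuous. The letter $C$ denotes constants that do not depend on the functions involved.

The next three definitions are those of \cite{R20}. Bounded $\AK$-stability goes back to \cite{R10}.

\begin{definition}
A couple $(X,Y)$ is \emph{$\AK$-stable} if, whenever $H\in X_A+Y_A$ and $H=f+g$, there are $F\in X_A$ and $G\in Y_A$ with $H=F+G$, $\|F\|_X\le C\|f\|_X$ and $\|G\|_Y\le C\|g\|_Y$. It is \emph{boundedly $\AK$-stable} if for all nonzero $f\in X$, $g\in Y$ there is $U\in\Hp\infty$ with
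\[
\|U\|_\infty\le C,\qquad \|Ug\|_X\le C\|f\|_X,\qquad \|(1-U)f\|_Y\le C\|g\|_Y .
\]
\end{definition}

\begin{definition}
A lattice $X$ is \emph{$\BMO$-regular} if every nonzero $f\in X$ has a majorant $u\ge|f|$ with $\|u\|_X\le C\|f\|_X$ and $\|\log u\|_{\BMO}\le C$. A couple $(X,Y)$ is \emph{$\BMO$-regular} if all nonzero $f\in X$, $g\in Y$ have positive majorants $u$, $v$ with $\|u\|_X\le C\|f\|_X$, $\|v\|_Y\le C\|g\|_Y$ and $\|\log(v/u)\|_{\BMO}\le C$.
\end{definition}

\begin{definition}
A couple $(X,Y)$ of $r$-convex lattices is \emph{weak-type $\BMO$-regular} if the lattice $(\Lp1,(X^r)'Y^r)_{\theta,p}$ is $\BMO$-regular for some $0<\theta<1$ and $0<p\le\infty$.
\end{definition}

\begin{theorem}\label{t:main}
Let $\Omega$ be any $\sigma$-finite measure space. Let $X$ and $Y$ be $r$-convex lattices on $\T\times\Omega$, $0<r\le1$, with the Fatou property and property~$(*)$. The following conditions are equivalent.
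\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,widest=viii]
\item\label{c:stab} Formula \eqref{e:stab} holds for some (equivalently, for all) $0<\theta<1$ and $0<q\le\infty$.
\item\label{c:incl} $[(X,Y)_{\theta,q}]_A\subset(X_A,Y_A)_{\theta,\infty}$ for some $0<\theta<1$ and $0<q\le\infty$.
\item\label{c:ak} $(X,Y)$ is $\AK$-stable.
\item\label{c:bak} $(X,Y)$ is boundedly $\AK$-stable.
\item\label{c:scale} $(E_0,E_1)$ is $\AK$-stable for some (equivalently, boundedly $\AK$-stable for all) lattices $E_0$, $E_1$ of types $\mathcal C_\alpha(X,Y)$, $\mathcal C_\beta(X,Y)$ with $0\le\alpha<\beta\le1$.
\item\label{c:bmo} The couple $((X,Y)_{\alpha,p},(X,Y)_{\beta,q})$ is $\BMO$-regular for some (equivalently, for all) $0<\alpha<\beta<1$ and $0<p,q\le\infty$.
\item\label{c:wt} $(X,Y)$ is weak-type $\BMO$-regular (equivalently, $(\Lp1,(X^r)'Y^r)_{\theta,p}$ is $\BMO$-regular for all $0<\theta<1$ and $0<p\le\infty$).
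\item\label{c:K} For every $h\in X+Y$ there is $w>0$ with $\|\log w\|_{\BMO}\le C$ and
\[
\|h\chi_{\{w\le t\}}\|_X+t\|h\chi_{\{w>t\}}\|_Y\le CK(t,h)\quad\text{for all }t>0.
\]
\item\label{c:weak} For all $f\in B_X$, $g\in B_Y$ there is $w>0$ with $\|\log w\|_{\BMO}\le C$ and
\[
\|g\chi_{\{w\le t\}}\|_X\le Ct,\qquad \|f\chi_{\{w>t\}}\|_Y\le C/t\quad\text{for all }t>0.
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~2.7]{R20}, where $\Omega$ is discrete, $q\ge1$ in \ref{c:stab}, and $X^{1-\theta_j}Y^{\theta_j}$ are Banach for some $\theta_0<\theta<\theta_1$. The conditions of that theorem that concern the weak-type $\BMO$-regularity of intermediate couples are obtained by applying Theorem~\ref{t:main} to those couples. Its condition $(X^{1-\theta}Y^\theta)_A\subset(X_A,Y_A)_{\theta,\infty}$ lies between \ref{c:stab} and \ref{c:incl}, because $(X,Y)_{\theta,r}\subset X^{1-\theta}Y^\theta\subset(X,Y)_{\theta,\infty}$.

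The sufficiency of \ref{c:incl} appears to be new even for Banach lattices on $\T$. The case $q=1$ is the question raised after Theorem~2.7 in \cite{R20}. It follows that stability with respect to \emph{any} functor lying between $(\cdot,\cdot)_{\theta,q}$ and $(\cdot,\cdot)_{\theta,\infty}$ implies all the conditions of the theorem.

Condition \ref{c:weak} gives a literal meaning to the words ``weak-type''. A couple is $\BMO$-regular exactly when for all positive $f\in B_X$, $g\in B_Y$ there is $w$ with $\|\log w\|_{\BMO}\le C$, $\|g/w\|_X\le C$ and $\|fw\|_Y\le C$. (Take $w=v/u$ in one direction, and $u=f+g/w$, $v=wu$ in the other.) The inequalities in \ref{c:weak} are the weak-type forms of the last two.

The remaining convexity assumption and the Fatou property cannot be dropped.

\begin{theorem}\label{t:ex}
Let $\Omega$ be countably infinite, with the counting measure.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
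\item There are Banach lattices $X$, $Y$ with property $(*)$ that satisfy \eqref{e:stab} for all $\theta$ and $q$ but do not form an $\AK$-stable couple.
\item There are a quasi-Banach lattice $X$ and a Banach lattice $Y$, both with the Fatou property and property $(*)$, such that $(X,Y)$ is $\AK$-stable and satisfies \eqref{e:stab} for all $\theta$ and $q$, while \ref{c:bak}, \ref{c:bmo}, \ref{c:K} and \ref{c:weak} all fail.
\end{enumerate}
\end{theorem}

Example (b) does not separate \ref{c:stab} from \ref{c:ak}. We do not know whether these two conditions alone remain equivalent for lattices with the Fatou property that are not $r$-convex for any $r$.

\begin{proof}[Proof of Theorem~\ref{t:ex}]
(a) Let $\Omega=\mathbb N$ and $Y=\Lp\infty$. Fix a half-circle $T$, and let $X$ be the closed subspace of all $f\in Y$ with $\|f(\cdot,\omega)\|_{\Lp\infty(T)}\to0$ as $\omega\to\infty$. Since $X$ is closed in $Y$ and $X_A$ is closed in $Y_A$, both sides of \eqref{e:stab} equal $X_A$.

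Let $H$ be an outer function, independent of $\omega$, with modulus $1$ on $T$ and $s>1$ off $T$. Then $H=f+g$ with $\|f\|_X=s$ and $\|g\|_Y=1$. Every $F\in X_A$ satisfies $F(0,\omega)\to0$. Hence $\|H-F\|_Y\ge|H(0)|=s^{1/2}$, and the couple is not $\AK$-stable.

(b) We use a set system of the kind that produces pathological submeasures \cite{HC}. Kalton \cite{Kal84} used such submeasures to construct lattices that are not $r$-convex for any $r$.

Fix disjoint closed arcs $T_1$, $T_2$ of measure $1/3$, and let $T_3$ be the rest of $\T$. Put $f^{(j)}(\omega)=\|f(\cdot,\omega)\|_{\Lp\infty(T_j)}$. Let $N\ge2$ be an integer. By Runge's theorem there is a polynomial $Q$ with $|1-Q|\le1/N$ on $T_1$ and $|Q|\le1/N$ on $T_2$. Let $M=1+\max_\T|Q|$, take an integer $n\ge2MN^2$, and put
\[
\Omega_N=\{1,\dots,n\}^{N-1},\qquad A_i=\{\omega\in\Omega_N\mid\text{no coordinate of $\omega$ equals }i\}
\]
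for $1\le i\le n$. Let $\nu(S)$ be the least number of sets $A_i$ that cover $S$. Each point lies outside at most $N-1$ of the sets, and $A_{i_1},\dots,A_{i_{N-1}}$ all miss $(i_1,\dots,i_{N-1})$. So $\nu(\Omega_N)=N$. The quasi-norm $\|a\|_B=\sup_{\lambda>0}\lambda\,\nu(\{|a|>\lambda\})$ has the Fatou property and satisfies
\begin{gather*}
\|a+b\|_B\le2(\|a\|_B+\|b\|_B),\qquad\|\chi_{A_i}\|_B=1,\\
\max|a|\le\|a\|_B,\qquad N\min|a|\le\|a\|_B\le N\max|a|.
\end{gather*}
For functions on $\T\times\Omega_N$ define
\begin{align*}
\|f\|_{X_N}&=\max\bigl(\|f^{(1)}\|_{l^\infty},\|f^{(2)}\|_B,\|f^{(3)}\|_{l^1}\bigr),\\
\|f\|_{Y_N}&=\max\bigl(\|f^{(1)}\|_{l^\infty},\|f^{(2)}\|_{l^\infty},\|f^{(3)}\|_{l^1}\bigr).
\end{align*}
Let $\Omega$ be the disjoint union of the $\Omega_N$, and let $X$, $Y$ be the $l^\infty$-sums of the $X_N$, $Y_N$. Both have the Fatou property and property $(*)$.

Suppose that $H=f+g\in(X+Y)_A$ with $\|f\|_X=s$ and $\|g\|_Y=1$. On each $\Omega_N$ we find an analytic decomposition $H=F+G$ with $\|F\|_{X_N}\le Cs$ and $\|G\|_{Y_N}\le C$, where $C$ is absolute. This gives both $\AK$-stability and \eqref{e:stab}. Since $\|\cdot\|_{Y_N}\le\|\cdot\|_{X_N}\le N\|\cdot\|_{Y_N}$, we may take $G=H$ if $s\le1$ and $F=H$ if $s\ge N$.

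Let $1<s<N$. Then $\|H^{(3)}\|_{l^1}\le2N$, so averaging over $i$ gives an index with $\sum_{\omega\notin A_i}H^{(3)}(\omega)\le2N^2/n\le1/M$. Put $U=1$ for $\omega\in A_i\cup\{f^{(2)}>1\}$ and $U=Q$ for the other $\omega$; for the latter, $H^{(2)}\le2$. Then $F=UH$ and $G=(1-U)H$ satisfy
\begin{gather*}
F^{(1)}\le4s,\qquad F^{(2)}\le2f^{(2)}+\chi_{A_i}+2/N,\qquad\|F^{(3)}\|_{l^1}\le2s+1,\\
G^{(1)}\le2,\qquad G^{(2)}\le4,\qquad\|G^{(3)}\|_{l^1}\le1,
\end{gather*}
as required.

Now suppose that a couple $(E_0,E_1)$ of types $\mathcal C_\alpha$, $\mathcal C_\beta$, $0\le\alpha<\beta\le1$, is boundedly $\AK$-stable. We have $\|h\|_Y\le K(1,h)$ and $N\min_{\Omega_N}h^{(2)}\le K(N,h)$. Therefore
\[
\|h\|_Y\le C\|h\|_{E_1},\qquad\min_{\Omega_N}h^{(2)}\le CN^{\alpha-1}\|h\|_{E_0}.
\]
Take $f=N^{1-(\alpha+\beta)/2}\chi_{T_1\times\Omega_N}$ and $g=\chi_{T_2\times\Omega_N}$. Then $\|f\|_{E_0}\le CN^{1-(\alpha+\beta)/2}$ and $\|g\|_{E_1}\le CN^{1-\beta}$. For the corresponding $U$ there is thus a point $\omega\in\Omega_N$ at which both $U^{(2)}$ and $(1-U)^{(1)}$ are at most $CN^{-(\beta-\alpha)/2}$. As $\|U\|_\infty\le C$, subharmonicity gives
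\[
1\le|U(0,\omega)|+|1-U(0,\omega)|\le CN^{-(\beta-\alpha)/6}.
\]
This is false for large $N$. So no such couple is boundedly $\AK$-stable. By Proposition~\ref{p:suff} below, which needs no convexity, conditions \ref{c:bak}, \ref{c:bmo}, \ref{c:K} and \ref{c:weak} fail.
\end{proof}

\section{Some properties of levelwise BMO-regularity}\label{s:lev}

We first recall how $\BMO$ functions produce analytic cut-offs. The construction is standard (cf.\ \cite{Kis}), and its last step is taken from the remarks after \cite[Lemma~4.9]{R20}. We write $a_\pm=\max(\pm a,0)$.

\begin{lemma}\label{l:cut}
If $\psi$ is real and $\|\psi\|_{\BMO}\le C_0$, then there is $U\in\Hp\infty$ with $|U|\le Ce^{-2\psi_+}$ and $|1-U|\le Ce^{-2\psi_-}$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
By the John--Nirenberg inequality there is $\delta>0$ such that, for $w=e^{\delta\psi}$, the weights $w^{\pm2}(\cdot,\omega)$ satisfy the $\mathrm A_2$ condition uniformly in $\omega$. Let $\mathcal H$ be the conjugation operator in the first variable. By the Hunt--Muckenhoupt--Wheeden theorem \cite[Chapter~VI]{Gar}, the subadditive operator $Ra=|\mathcal Ha|+w^{-1}|\mathcal H(wa)|$ has norm at most some $M$ on $\Lp2(\T)$ for almost all $\omega$. The function $a=\sum_{j\ge0}(2M)^{-j}R^j1$ is jointly measurable, $a\ge1$, and $Ra\le2Ma$.

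The analytic functions $W_0=a+i\mathcal Ha$ and $W_1=wa+i\mathcal H(wa)$ have positive real parts, so $W_0+W_1$ is outer. Hence $U_0=W_0/(W_0+W_1)\in\Hp\infty$, with $|U_0|\le C/(1+w)$ and $|1-U_0|\le Cw/(1+w)$. Take an integer $n\ge2/\delta$ and put $U=1-(1-U_0^n)^n$. Then $|U|\le C|U_0|^n$ and $|1-U|\le C|1-U_0|^n$.
\end{proof}

By the Aoki--Rolewicz theorem, a series whose terms have geometrically decaying quasi-norms converges, with the natural estimate, in any quasi-Banach lattice. We use this without comment.

\begin{proposition}\label{p:suff}
Let $X$ and $Y$ be any lattices. If $(X,Y)$ is $\BMO$-regular, or satisfies \ref{c:K} or \ref{c:weak}, then it is boundedly $\AK$-stable. A boundedly $\AK$-stable couple is $\AK$-stable and satisfies \eqref{e:stab} for all $\theta$ and $q$.
\end{proposition}

\begin{proof}
In the $\BMO$-regular case apply Lemma~\ref{l:cut} to $\psi=\log(v/u)$. This gives $|U|v\le Cu$ and $|1-U|u\le Cv$.

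In the other two cases let $t_0=\|f\|_X/\|g\|_Y$. Either \ref{c:K} for $h=|f|+|g|$, or \ref{c:weak} for the normalized functions, gives a weight $w$ with
\[
\|g\chi_{\{w\le e^jt_0\}}\|_X\le Ce^j\|f\|_X,\qquad\|f\chi_{\{w>e^{-j}t_0\}}\|_Y\le Ce^j\|g\|_Y\qquad(j\ge0).
\]
Lemma~\ref{l:cut} for $\psi=\log(w/t_0)$ gives $U$ with $|U|\le C\sum_{j\ge0}e^{-2j}\chi_{\{w\le e^jt_0\}}$ and $|1-U|\le C\sum_{j\ge0}e^{-2j}\chi_{\{w>e^{-j}t_0\}}$. Summation yields the required estimates.

Finally, let $H=f+g\in(X+Y)_A$, and let $U$ correspond to $f$ and $g$. Then $\|UH\|_X\le C\|f\|_X$ and $\|(1-U)H\|_Y\le C\|g\|_Y$. This proves $\AK$-stability. It also gives $K(t,H;X_A,Y_A)\le CK(t,H)$ on $(X+Y)_A$, and hence \eqref{e:stab}.
\end{proof}

\emph{From now on $X$ and $Y$ are $r$-convex.} The Fatou property and property $(*)$ are assumed only where stated. Equivalent renormings do not affect any of our conditions, so we take $X^r$ and $Y^r$ to be Banach lattices. Then
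\begin{equation}\label{e:sum}
\Bigl\|\sum_j|f_j|\Bigr\|_X^r\le\sum_j\|f_j\|_X^r,\qquad K\Bigl(t,\sum_j|h_j|\Bigr)^r\le C\sum_jK(t,h_j)^r,
\end{equation}
and likewise in $Y$. In particular, if $h$ vanishes outside disjoint sets $S_k$, $k\in\Z$, and $J(e^k,h\chi_{S_k})\le c_k$, then
\begin{equation}\label{e:J}
K(t,h)^r\le C\sum_k\min(1,te^{-k})^rc_k^r,\qquad\|h\|_{(X,Y)_{\theta,p}}\le C\|\{e^{-k\theta}c_k\}\|_{l^p}.
\end{equation}

\begin{definition}\label{d:lev}
A couple $(X,Y)$ is \emph{levelwise $\BMO$-regular} if for all sequences $f_k\in B_X$, $g_k\in B_Y$, $k\in\Z$, there is a real function $\psi$ with $\|\psi\|_{\BMO}\le C$ and
\[
\|g_k\chi_{\{\psi\le k\}}\|_X\le Ce^k,\qquad\|f_k\chi_{\{\psi>k\}}\|_Y\le Ce^{-k}\qquad(k\in\Z).
\]
\end{definition}

We mostly use this in the following form. If $K(e^k,h_k)\le c_k$ with $c_k>0$, write $h_k=2c_k(f_{k-1}+e^{-k}g_k)$ with $f_{k-1}\in B_X$ and $g_k\in B_Y$. The resulting $\psi$ satisfies
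\begin{equation}\label{e:lev}
\|h_k\chi_{\{\psi\le k\}}\|_X+e^k\|h_k\chi_{\{\psi>k-1\}}\|_Y\le Cc_k .
\end{equation}
In the rest of this section $S_k=\{k-1<\psi\le k\}$, so that $J(e^k,h_k\chi_{S_k})\le Cc_k$.

\begin{proposition}\label{p:cons}
A levelwise $\BMO$-regular couple satisfies \ref{c:K}, \ref{c:weak} and the ``for all'' forms of \ref{c:scale} and \ref{c:bmo}.
\end{proposition}

\begin{proof}
For \ref{c:K} use \eqref{e:lev} with $h_k=h$ and $c_k=K(e^k,h)$. For \ref{c:weak} use Definition~\ref{d:lev} with constant sequences. In both cases take $w=e^\psi$.

For \ref{c:scale}, let $a=\|f\|_{E_0}>0$ and $b=\|g\|_{E_1}>0$. The functions $h_k=a^{-1}e^{-\alpha k}|f|+b^{-1}e^{-\beta k}|g|$ satisfy $K(e^k,h_k)\le C$. By \eqref{e:lev} and the definition of the types,
\[
\|g\chi_{S_k}\|_{E_0}\le Cbe^{(\beta-\alpha)k},\qquad\|f\chi_{S_k}\|_{E_1}\le Cae^{-(\beta-\alpha)k}.
\]
Define $\sigma$ by $e^{(\beta-\alpha)\sigma}=a/b$, and apply Lemma~\ref{l:cut} to $\psi-\sigma$. We get
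\[
\|Ug\chi_{S_k}\|_{E_0}\le Cae^{-(\beta-\alpha)|k-\sigma|},\qquad\|(1-U)f\chi_{S_k}\|_{E_1}\le Cbe^{-(\beta-\alpha)|k-\sigma|},
\]
and it remains to sum over $k$.

For \ref{c:bmo}, we may assume that $f\in(X,Y)_{\alpha,p}$ and $g\in(X,Y)_{\beta,q}$ are strictly positive. The functions $a(s)=K(e^s,f)$ and $b(s)=K(e^s,g)$ have $1$-Lipschitz logarithms. Apply \eqref{e:lev} to $h_k=f/a(k)+g/b(k)$, and put
\[
h=f/a(\psi)+g/b(\psi),\qquad u=a(\psi)h\ge f,\qquad v=b(\psi)h\ge g.
\]
Then $J(e^k,u\chi_{S_k})\le Ca(k)$ and $J(e^k,v\chi_{S_k})\le Cb(k)$, so \eqref{e:J} gives the norm estimates. The function $\log(v/u)$ is a $2$-Lipschitz function of $\psi$, and so it is bounded in $\BMO$.
\end{proof}

To obtain \ref{c:wt} we need a well-known way of adding majorants.

\begin{lemma}\label{l:add}
For every $C_0$ there is $0<\delta\le1$ with the following property. If $\|\log u_j\|_{\BMO}\le C_0$ for all $j$, and $u=(\sum_ju_j^\delta)^{1/\delta}$ is finite almost everywhere, then $\|\log u\|_{\BMO}\le8/\delta$.
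\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ be the average over an arc. By the John--Nirenberg inequality, for small $\delta$ each $w=u_j^\delta$ satisfies $\langle w\rangle\le2\exp\langle\log w\rangle$. The geometric mean is superadditive, so the same holds for a finite sum $w$ of these functions. For $a=\log w$ this gives $\langle|a-\langle a\rangle|\rangle=2\langle(a-\langle a\rangle)_+\rangle\le4$. Thus the double average of $|a(\zeta)-a(\zeta')|$ is at most $8$. By Fatou's lemma this bound passes to the infinite sum.
\end{proof}

\begin{proposition}\label{p:single}
If $(X,Y)$ is levelwise $\BMO$-regular and $X$ is $\BMO$-regular, then $E=(X,Y)_{\theta,p}$ is $\BMO$-regular for all $0<\theta<1$ and $0<p\le\infty$.
\end{proposition}

\begin{proof}
Let $f\in E$ be nonzero, let $n\in\mathbb N$, and put $c_k=K(e^{k+n},f)$. No constant below depends on $n$. We have $|f|\le u_k+y_k$, where $y_k\ge0$ and
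\[
\|u_k\|_X\le Cc_k,\qquad\|\log u_k\|_{\BMO}\le C,\qquad\|y_k\|_Y\le2e^{-k-n}c_k.
\]
Since $c_k\le e^{|j-k|}c_j$, the functions $h_j=\sum_ke^{-2|j-k|}u_k+e^ny_j$ satisfy $K(e^j,h_j)\le Cc_j$. Take $\psi$ from \eqref{e:lev} and put $h=\sum_jh_j\chi_{S_j}$. By \eqref{e:J}, $\|h\|_E\le Ce^{n\theta}\|f\|_E$. Let
\[
u=e^3\Bigl(\sum_k\bigl(e^{-3|\psi-k|}u_k\bigr)^\delta\Bigr)^{1/\delta}
\]
with $\delta$ from Lemma~\ref{l:add}. On $S_j$ we have $u_j\le u\le C\sup_ke^{-2|j-k|}u_k\le Ch$. Hence $\|\log u\|_{\BMO}\le C$ and $|f|\le u+e^{-n}h$.

Now fix $n$ so large that $\|e^{-n}h\|_E\le\|f\|_E/4$, and repeat the construction with the remainder $e^{-n}h$ in place of $f$. Iterating, we obtain $|f|\le\sum_{j\ge0}u^{(j)}$ with $\|u^{(j)}\|_E\le C4^{-j}\|f\|_E$ and $\|\log u^{(j)}\|_{\BMO}\le C$. For a suitable $\delta$, the function $(\sum_j(u^{(j)})^\delta)^{1/\delta}$ lies between $|f|$ and $C\sum_j2^ju^{(j)}$. By Lemma~\ref{l:add} it is the required majorant.
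\end{proof}

We use the factorization theorem of Lozanovski\u{\i} \cite{Loz} (see also \cite{Gil}): $VV'=\Lp1$ isometrically for every Banach lattice $V$. Put
\[
Z=(X^r)'Y^r.
\]
Then $Z^{1/2}$ is a Calder\'on product of Banach lattices, so $Z$ is a $\frac12$-convex lattice. The lattice $\Lp1$ is $\BMO$-regular. Indeed, let $\mathrm M$ be the maximal operator in the first variable. By the Coifman--Rochberg theorem \cite{CR}, $(\mathrm M f^{1/2})^2$ is a suitable majorant for a strictly positive $f\in\Lp1$.

\begin{corollary}\label{c:towt}
If $(X,Y)$ is levelwise $\BMO$-regular, then $(\Lp1,Z)_{\theta,p}$ is $\BMO$-regular for all $0<\theta<1$ and $0<p\le\infty$.
\end{corollary}

\begin{proof}
Given $f_k\in B_{X^r}$ and $g_k\in B_{Y^r}$, apply Definition~\ref{d:lev} to the sequences that have $|f_k|^{1/r}$ in position $\lfloor k/r\rfloor$, have $|g_k|^{1/r}$ in position $\lceil k/r\rceil$, and are zero elsewhere. The function $r\psi$ then shows that $(X^r,Y^r)$ is levelwise $\BMO$-regular. The property is preserved when both lattices are multiplied by a third one: factor each $f_k$ and $g_k$, and apply the definition to the first factors. Multiplying by $(X^r)'$, we find that $(\Lp1,Z)$ is levelwise $\BMO$-regular. Now apply Proposition~\ref{p:single}.
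\end{proof}

\section{Balanced pairs}\label{s:bal}

Let $P_z$ be the Poisson kernel at a point $z$ of the open disc. We also write $P_za$ for the Poisson integral of $a$ in the first variable; it is a function of $\omega$. Put
\[
D_za(\omega)=\int_\T\int_\T|a(\zeta,\omega)-a(\zeta',\omega)|\,P_z(\zeta)P_z(\zeta')\,d\zeta\,d\zeta'.
\]
A \emph{test} is a family $m=\{\rho_z\}$ of nonnegative functions on $\Omega$, indexed by the disc, such that only finitely many $\rho_z$ are nonzero, $\sum_z\rho_z>0$ everywhere, and $\sum_z\int\rho_z\,d\mu=1$. The tests form a convex set. With a test we associate
\[
\varphi_m(\zeta,\omega)=\sum_z\rho_z(\omega)P_z(\zeta),\qquad D_m(a)=\sum_z\int_\Omega\rho_z\,D_za\,d\mu.
\]
Thus $\varphi_m$ is a probability density on $\T\times\Omega$, and $\inf_\zeta\varphi_m(\zeta,\omega)>0$ for each $\omega$. The functional $D_m$ is subadditive, and $D_m(a)\le2\int\varphi_m|a|$. \emph{Constants never depend on the test.}

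For a sequence of functions $h_k$ and an integer-valued function $\psi$ we write $h_\psi=\sum_kh_k\chi_{\{\psi=k\}}$.

\begin{definition}\label{d:bal}
Let $u>0$ and let $\psi$ be integer-valued. The pair $(u,\psi)$ is \emph{balanced} for $(X,Y)$ and a test $m$, with constant $C_0$, if
\begin{enumerate}[label=\textup{(B\arabic*)},leftmargin=*]
\item\label{b1} $J(e^k,u\chi_{\{\psi=k\}})\le C_0$ for all $k\in\Z$;
\item\label{b2} $\int\varphi_m\log^+(|h_\psi|/u)\le C_0$ for every sequence with $K(e^k,h_k)\le1$, $k\in\Z$;
\item\label{b3} $\log u(\cdot,\omega)$ and $\psi(\cdot,\omega)$ are integrable on $\T$ for almost all $\omega$.
\end{enumerate}
\end{definition}

So $u$ is small in $X\cap e^{-k}Y$ on the $k$-th level set of $\psi$, and yet on average it dominates there the unit ball of $X+e^{-k}Y$. Level functions will come from the following lemma.

\begin{lemma}\label{l:cross}
Let $x_k$ and $y_k$ be bounded sequences of strictly positive functions in $X$ and $Y$. Put
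\[
\bar x_k=\sum_je^{-|j-k|/4}x_j,\qquad\bar y_k=\sum_je^{-|j-k|/4}y_j,\qquad d_k=\log\frac{e^{-k}\bar y_k}{\bar x_k}.
\]
Then $\bar x_k$ and $\bar y_k$ are bounded in $X$ and $Y$. The \emph{crossing function} $\psi=\min\{k\mid d_k\le0\}$ is finite almost everywhere, and
\[
\{\psi\le k\}=\{\bar y_k\le e^k\bar x_k\},\qquad-\tfrac32\le d_\psi\le0,\qquad|\psi-k|\le2|d_k|+1\quad(k\in\Z).
\]
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{e:sum}. The ratios $\bar x_{k+1}/\bar x_k$ and $\bar y_{k+1}/\bar y_k$ lie between $e^{-1/4}$ and $e^{1/4}$. Hence $-\frac32\le d_{k+1}-d_k\le-\frac12$, which gives the other assertions.
\end{proof}

For a Banach lattice $V$, Lozanovski\u{\i}'s theorem gives $\varphi_m=aa'$ with $a>0$, $\|a\|_V\le1$ and $\|a'\|_{V'}\le2$. Therefore
\begin{equation}\label{e:loz}
\int\varphi_m\frac{|f|}a\le2\|f\|_V\qquad(f\in V).
\end{equation}

\begin{proposition}\label{p:exist}
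If $X$ and $Y$ have property $(*)$, then every test has a balanced pair, with a constant independent of the test.
\end{proposition}

\begin{proof}
Let $E=(X,Y)_{1/2,\infty}$. In a couple of lattices, decompositions into parts with disjoint supports compute the $K$-functional up to a constant. So $K(t,h)^r$ is equivalent to $K(t^r,|h|^r;X^r,Y^r)$, and $E^r$ coincides with the Banach lattice $V=(X^r,Y^r)_{1/2,\infty}$. Take $a$ from \eqref{e:loz} and put $h=a^{1/r}$. Then $\|h\|_E\le C$. The choice $f=a\chi_S$ in \eqref{e:loz} gives
\begin{equation}\label{e:ext}
\int_S\varphi_m\le C\|h\chi_S\|_E^r\quad\text{for all measurable }S.
\end{equation}

Since $K(e^k,h)\le Ce^{k/2}$, we have $h\le e^{k/2}x_k+e^{-k/2}y_k$ for some sequences as in Lemma~\ref{l:cross}. Let $\psi$ be their crossing function, and let $u=e^{-\psi/2}h$. On $\{\psi=k\}$ we have $u\le\bar x_k+e^{-k}\bar y_k$, and the two terms are comparable there. This proves \ref{b1}.

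To prove \ref{b2}, take any $f_k\in B_X$ and an integer $l\ge0$. Let $S=\{|f_\psi|>e^lu\}$ and $S_k=S\cap\{\psi=k\}$. Then $\|h\chi_{S_k}\|_X\le e^{k/2-l}$, and $\|h\chi_{S_k}\|_Y\le Ce^{-k/2}$ by \ref{b1}. Thus
\[
J(e^{k-l},h\chi_{S_k})\le Ce^{-l/2}e^{(k-l)/2}.
\]
By \eqref{e:J}, $\|h\chi_S\|_E\le Ce^{-l/2}$. So $\int_S\varphi_m\le Ce^{-lr/2}$ by \eqref{e:ext}. Summing over $l$, we get $\int\varphi_m\log^+(|f_\psi|/u)\le C$.

Similarly, for $g_k\in B_Y$ and $S=\{e^{-\psi}|g_\psi|>e^lu\}$ we have $\|h\chi_{S_k}\|_Y\le e^{-k/2-l}$ and $\|h\chi_{S_k}\|_X\le Ce^{k/2}$. Hence $J(e^{k+l},h\chi_{S_k})\le Ce^{-l/2}e^{(k+l)/2}$, and the same argument gives $\int\varphi_m\log^+(e^{-\psi}|g_\psi|/u)\le C$. Every sequence in \ref{b2} has the form $h_k=2(f_k+e^{-k}g_k)$, so \ref{b2} follows.

By $(*)$ there are positive $f\in B_X$ and $g\in B_Y$ whose logarithms are integrable on $\T$ for almost all $\omega$. Apply \ref{b2} to $h_k=f$ and to $h_k=e^{-k}g$. This shows that $\log u$ and $\log u+\psi$ have integrable negative parts for almost all $\omega$. Their sum is $2\log h$. Its positive part is integrable by $(*)$, because $h\in X+Y$. So both functions are integrable, which is \ref{b3}.
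\end{proof}

The level function is essentially unchanged by the passage to the couple $(\Lp1,Z)$.

\begin{proposition}\label{p:transfer}
Let $(u,\psi)$ be balanced for $(X,Y)$ and $m$ with constant $C_0$, and let $\psi'=\lceil r\psi\rceil$. Then there is $u'$ such that $(u',\psi')$ is balanced for $(\Lp1,Z)$ and $m$, with a constant depending only on $C_0$ and $r$.
\end{proposition}

\begin{proof}
Let $V$ be the Banach lattice with the norm $\sup_k\|f\chi_{\{\psi'=k\}}\|_{(X^r)'}$. Take $a$ from \eqref{e:loz} and put $u'=u^ra$. The set $\{\psi'=k\}$ is the union of at most $1+1/r$ sets $\{\psi=j\}$, with $k-1<rj\le k$. So $u^r\chi_{\{\psi'=k\}}$ has norm at most $C$ in $X^r$ and at most $Ce^{-k}$ in $Y^r$. This gives \ref{b1}.

Suppose that $K(e^k,h_k;\Lp1,Z)\le1$. By factorization, $|h_k|\le C(f_k+e^{-k}g_k)\xi_k$ with nonnegative $f_k\in B_{X^r}$, $g_k\in B_{Y^r}$ and $\xi_k\in B_{(X^r)'}$. For $j\in\Z$ put $\tilde h_j=(f_k+e^{-k}g_k)^{1/r}$, where $k=\lceil rj\rceil$. Then $K(e^j,\tilde h_j;X,Y)\le C$, $\|\xi_{\psi'}\|_V\le1$, and
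\[
|h_{\psi'}|/u'\le C(\tilde h_\psi/u)^r\,\xi_{\psi'}/a.
\]
So \ref{b2} follows from the same property of $(u,\psi)$ and \eqref{e:loz}.

It remains to check \ref{b3} for $\log u'$. Its positive part is integrable on $\T$ for almost all $\omega$, since $u'e^{-|\psi'|}\in\Lp1$ by \ref{b1}. For the negative part, apply \ref{b2} with every $h_k$ equal to a fixed positive probability density that depends only on $\omega$.
\end{proof}

\section{Stability controls the oscillation of the level function}\label{s:osc}

The following property is a common weakening of \ref{c:incl} and \ref{c:scale}.

\begin{definition}\label{d:weak}
A couple $(X,Y)$ is \emph{weakly $\AK$-stable} if there are exponents $0\le\alpha<\alpha'\le\beta'<\beta\le1$ with the following property. Whenever $t>0$ and $H\in(X\cap Y)_A$ satisfies $K(st,H)\le\min(s^{\alpha'},s^{\beta'})$ for all $s>0$, there are $F,G\in(X+Y)_A$ such that
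\[
H=F+G,\qquad K(st,F)\le Cs^\alpha,\qquad K(st,G)\le Cs^\beta\qquad(s>0).
\]
\end{definition}

\begin{proposition}\label{p:weak}
Condition \ref{c:incl} and the ``for some'' form of \ref{c:scale} each imply weak $\AK$-stability.
\end{proposition}

\begin{proof}
Under \ref{c:incl} take $0=\alpha<\alpha'<\theta<\beta'<\beta=1$. A function $H$ as in the definition has norm at most $Ct^{-\theta}$ in $(X,Y)_{\theta,q}$. So $K(t,H;X_A,Y_A)\le C$. This means that $H=F+G$ with analytic $F$, $G$ such that $\|F\|_X\le C$ and $\|G\|_Y\le C/t$, which suffices.

Under \ref{c:scale} take $\alpha'=\beta'=\theta=(\alpha+\beta)/2$. By the reiteration theorem \cite[Theorem~3.11.5]{BL}, $(X,Y)_{\theta,\infty}=(E_0,E_1)_{1/2,\infty}$. The norm of $H$ in this space is at most $Ct^{-\theta}$, so $K(t^{\beta-\alpha},H;E_0,E_1)\le Ct^{-\alpha}$. Since $H\in(E_0)_A$, the $\AK$-stability of $(E_0,E_1)$ gives analytic $F$, $G$ with $H=F+G$, $\|F\|_{E_0}\le Ct^{-\alpha}$ and $\|G\|_{E_1}\le Ct^{-\beta}$. These imply the required estimates.
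\end{proof}

The next result is the only step of the necessity proof in which the analytic structure is exploited. The idea of bounding $F/H$ by means of $|F|\le|H|+|G|$ also appears in the proof of \cite[Proposition~8.1]{R20}. There the bounds on $F$ and $G$ come from a fixed point, and here they come from \ref{b2}.

\begin{proposition}\label{p:osc}
Let $(X,Y)$ be weakly $\AK$-stable, and let $(u,\psi)$ be balanced for a test $m$ with constant $C_0$. Then $D_m(\psi)\le C$, where $C$ depends only on $C_0$ and the couple.
\end{proposition}

\begin{proof}
Put $\tau(x)=\min(\alpha'x,\beta'x)$ and $\delta=\frac12\min(\alpha'-\alpha,\beta-\beta')$. Fix $N\in\mathbb N$. No constant below depends on $N$. For $k\in\Z$ let
\[
\sigma_k=\psi-k,\qquad\kappa_{k,N}=(|\sigma_k|-N)_+.
\]
By \ref{b3} there is a function $H_k$, outer in the first variable, with
\[
|H_k|=u\exp\bigl(\tau(\sigma_k)-\kappa_{k,N}\bigr).
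\]
The term $\kappa_{k,N}$ ensures, by \ref{b1} and \eqref{e:sum}, that $H_k\in X\cap Y$. The slopes of $\tau$ lie strictly between $0$ and $1$, so \ref{b1} and \eqref{e:J} give
\[
K(se^k,H_k)^r\le C\sum_{i\in\Z}\min(1,se^{-i})^re^{r\tau(i)}\le Ce^{r\tau(\log s)}=C\min(s^{\alpha'},s^{\beta'})^r.
\]
Weak $\AK$-stability yields analytic decompositions $H_k=F_k+G_k$ with
\[
K(e^j,F_k)\le Ce^{\alpha(j-k)},\qquad K(e^j,G_k)\le Ce^{\beta(j-k)}.
\]

We estimate all these functions at once. By \eqref{e:sum}, the functions
\[
h_j=\sum_ke^{-\delta|j-k|}\bigl(e^{-\alpha(j-k)}|F_k|+e^{-\beta(j-k)}|G_k|\bigr)
\]
satisfy $K(e^j,h_j)\le C$. So $b_N=\log^+(h_\psi/u)$ satisfies $\int\varphi_mb_N\le C$ by \ref{b2}. For every $k$,
\[
|F_k|\le ue^{b_N+\alpha\sigma_k+\delta|\sigma_k|},\qquad|G_k|\le ue^{b_N+\beta\sigma_k+\delta|\sigma_k|}.
\]
Put $U_k=F_k/H_k$. It belongs to $\Np$ in the first variable, and $1-U_k=G_k/H_k$. By the choice of $\delta$,
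\begin{align*}
|U_k|&\le e^{b_N+\kappa_{k,N}-\delta|\sigma_k|}\quad\text{on }\{\sigma_k\ge0\},\\
|1-U_k|&\le e^{b_N+\kappa_{k,N}-\delta|\sigma_k|}\quad\text{on }\{\sigma_k\le0\}.
\end{align*}
The moduli of $U_k$ and $1-U_k$ differ by at most $1$. Therefore, almost everywhere,
\begin{equation}\label{e:U}
|U_k|\le2e^{b_N+\kappa_{k,N}-\delta(\sigma_k)_+},\qquad|1-U_k|\le2e^{b_N+\kappa_{k,N}-\delta(\sigma_k)_-}.
\end{equation}

Let $z$ be a point of the disc, and let $\omega$ lie outside a null set. One of the numbers $|U_k(z,\omega)|$ and $|1-U_k(z,\omega)|$ is at least $1/2$. Every $U\in\Np$ satisfies $\log|U(z)|\le P_z\log|U|$. So \eqref{e:U} gives, at the point $\omega$,
\[
\delta\min\bigl(P_z(\sigma_k)_+,P_z(\sigma_k)_-\bigr)\le\log4+P_zb_N+P_z\kappa_{k,N}.
\]
This holds for all $k$. Choose $k=k(z,\omega)$, independent of $N$, with $|P_z\psi-k|\le1/2$. The two terms under the minimum then differ by at most $1/2$, so
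\[
D_z\psi\le2P_z|\sigma_k|\le1+\frac4\delta\bigl(\log4+P_zb_N+P_z\kappa_{k,N}\bigr).
\]
By \ref{b3} and dominated convergence, $P_z\kappa_{k,N}\to0$ as $N\to\infty$. Hence $D_z\psi\le C(1+\liminf_NP_zb_N)$. Multiply by $\rho_z$, integrate over $\Omega$ and sum over $z$. Fatou's lemma gives
\[
D_m(\psi)\le C\Bigl(1+\liminf_N\int\varphi_mb_N\Bigr)\le C.\qedhere
\]
\end{proof}

\section{Averaged estimates imply levelwise BMO-regularity}\label{s:mm}

We use the Kneser--Fan minimax theorem \cite{Fan} in the following form. Let $\mathcal K$ be a nonempty compact convex subset of a Hausdorff topological vector space, and let $\mathcal M$ be a convex set. Let $L$ be a real function on $\mathcal K\times\mathcal M$ that is convex and lower semicontinuous in the first variable and affine in the second. Then $\min_{\mathcal K}\sup_{\mathcal M}L=\sup_{\mathcal M}\min_{\mathcal K}L$.

\begin{proposition}\label{p:mm}
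Let $X$ and $Y$ have the Fatou property. Suppose that there is $C_0$ such that every test $m$ has a balanced pair $(u,\psi)$ with constant $C_0$ and $D_m(\psi)\le C_0$. Then $(X,Y)$ is levelwise $\BMO$-regular.
\end{proposition}

\begin{proof}
By the Fatou property and the Lorentz--Luxemburg theorem \cite[Chapter~15]{Zaa}, the second order dual of $X^r$ is $X^r$ with an equivalent norm. So we may assume that
\begin{equation}\label{e:dual}
\|f\|_X^r=\sup\Bigl\{\int|f|^r|\xi|\Bigm|\xi\in B_{(X^r)'}\Bigr\}
\end{equation}
for all measurable $f$, and likewise for $Y$. Let $f_k\in B_X$ and $g_k\in B_Y$ be given. At the cost of a constant factor we may assume that $f_k\ge f_*$ and $g_k\ge g_*$ for some strictly positive functions $f_*$, $g_*$ that do not depend on $k$.

Let $\mathcal K$ be the set of all sequences $\lambda=\{\lambda_k\}_{k\in\Z}$ in real $\Lp\infty$ such that
\begin{equation}\label{e:Kset}
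0\le\lambda_k\le\lambda_{k+1}\le1,\quad\|\lambda_k^{1/r}g_k\|_X\le C_1e^k,\quad\|(1-\lambda_k)^{1/r}f_k\|_Y\le C_1e^{-k}.
\end{equation}
The constant $C_1$ is chosen in Step~1. By \eqref{e:dual}, the last two conditions are families of linear inequalities for $\lambda_k$. By monotone convergence they are weak* closed. Thus $\mathcal K$ is convex and compact in the product of the weak* topologies.

\emph{Step 1: a single test.} Fix $m$ and the corresponding pair $(u,\psi)$. By \ref{b1}, Lemma~\ref{l:cross} applies to
\[
x_k=f_k+u\chi_{\{\psi=k\}},\qquad y_k=g_k+e^ku\chi_{\{\psi=k\}}.
\]
Let $\tilde\psi$ be their crossing function, and put $\lambda_k=\chi_{\{\tilde\psi\le k\}}$. Then $\lambda_kg_k\le e^k\bar x_k$ and $(1-\lambda_k)f_k\le e^{-k}\bar y_k$. So $\lambda\in\mathcal K$ for some $C_1$ that is independent of $m$ and of the given sequences.

Let $b=\log((\bar x_\psi+e^{-\psi}\bar y_\psi)/u)$. By \ref{b2}, $\int\varphi_mb\le C$. Both $\bar x_\psi$ and $e^{-\psi}\bar y_\psi$ lie between $u$ and $e^bu$. So $|d_\psi|\le b$, and Lemma~\ref{l:cross} gives $|\tilde\psi-\psi|\le2b+1$. Consequently
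\[
\sum_kD_m(\lambda_k)=D_m(\tilde\psi)\le D_m(\psi)+2\int\varphi_m(2b+1)\le C_2.
\]

\emph{Step 2: all tests at once.} The function $L_N(\lambda,m)=\sum_{|k|\le N}D_m(\lambda_k)$ is finite and affine in $m$. It is convex and lower semicontinuous in $\lambda$. Indeed, writing the modulus in $D_z$ as a supremum over bounded multipliers represents $D_m$ as a supremum of weak* continuous linear functionals. By Step~1 and the minimax theorem, the compact sets
\[
\{\lambda\in\mathcal K\mid L_N(\lambda,m)\le C_2\text{ for all tests }m\}
\]
are nonempty. They decrease with $N$, so they have a common element $\lambda$. Using the tests with only one nonzero $\rho_z$, we obtain, for each $z$,
\begin{equation}\label{e:lam}
\sum_kD_z\lambda_k\le C_2\quad\text{almost everywhere on }\Omega.
\end{equation}

\emph{Step 3: from distributions to a function.} Since $f_*,g_*>0$, \eqref{e:Kset} shows that almost everywhere $\lambda_k\to0$ as $k\to-\infty$ and $\lambda_k\to1$ as $k\to+\infty$. Define the quantiles and their trimmed mean by
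\[
q_s=\min\{k\mid\lambda_k\ge s\}\quad(0<s<1),\qquad\Psi=3\int_{1/3}^{2/3}q_s\,ds.
\]
We have $q_{1/3}\le\Psi\le q_{2/3}$. Hence $\chi_{\{\Psi\le k\}}\le3\lambda_k$ and $\chi_{\{\Psi>k\}}\le3(1-\lambda_k)$. By \eqref{e:Kset}, $\Psi$ satisfies the two norm estimates of Definition~\ref{d:lev}.

For points $x,x'\in\T\times\Omega$, the number $|q_s(x)-q_s(x')|$ counts those $k$ for which exactly one of $\lambda_k(x)$ and $\lambda_k(x')$ is at least $s$. Therefore
\[
|\Psi(x)-\Psi(x')|\le3\int_0^1|q_s(x)-q_s(x')|\,ds=3\sum_k|\lambda_k(x)-\lambda_k(x')|.
\]
By \eqref{e:lam}, for almost all $\omega$ we have $D_z\Psi(\omega)\le3C_2$ for all $z$ in a fixed countable dense subset of the disc. For every arc $I$ this subset contains a point with $P_z\ge c\chi_I/|I|$, where $c>0$ is absolute. Hence $\|\Psi\|_{\BMO}\le C$.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Suppose first that $(X,Y)$ is levelwise $\BMO$-regular. Proposition~\ref{p:cons} and Corollary~\ref{c:towt} give conditions \ref{c:scale}--\ref{c:weak} in their strongest forms. Proposition~\ref{p:suff} then gives \ref{c:bak}, \ref{c:ak}, and \ref{c:stab} for all $\theta$ and $q$, and hence also \ref{c:incl}. It remains to show that each condition, in its weakest form, implies levelwise $\BMO$-regularity.

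Clearly \ref{c:stab} implies \ref{c:incl}. By Proposition~\ref{p:suff}, each of \ref{c:bak}, \ref{c:K} and \ref{c:weak} implies \ref{c:ak}, which is a particular case of \ref{c:scale}. By the same proposition \ref{c:bmo} implies \ref{c:scale}. So only \ref{c:incl}, \ref{c:scale} and \ref{c:wt} need to be considered.

Let $m$ be a test, and let $(u,\psi)$ be the balanced pair given by Proposition~\ref{p:exist}. We claim that $D_m(\psi)\le C$ in each of the three cases.

Under \ref{c:incl} or \ref{c:scale}, the couple is weakly $\AK$-stable by Proposition~\ref{p:weak}, and the claim follows from Proposition~\ref{p:osc}.

Under \ref{c:wt}, the lattices $\Lp1$ and $(\Lp1,Z)_{\theta,p}$ are both $\BMO$-regular. So they form a $\BMO$-regular couple, which is $\AK$-stable by Proposition~\ref{p:suff}. They are of types $\mathcal C_0$ and $\mathcal C_\theta$ for $(\Lp1,Z)$. Propositions~\ref{p:weak} and~\ref{p:osc} need only convexity of some order, so they apply to the $\frac12$-convex couple $(\Lp1,Z)$. The first shows that this couple is weakly $\AK$-stable. The second, applied to the pair $(u',\psi')$ of Proposition~\ref{p:transfer}, gives $D_m(\psi')\le C$. Since $|r\psi-\psi'|\le1$, the claim follows.

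Thus the hypothesis of Proposition~\ref{p:mm} holds in all cases, and $(X,Y)$ is levelwise $\BMO$-regular. \qed

\end{document}
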